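# The realization problem for Dedekind and Krull domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an abelian group $G$ and cardinals $(m_g)_{g\in G}$, is there a Dedekind domain, or a Krull domain, with class group $G$ and exactly $m_g$ height-one primes in each class $g$? We give a complete answer under the generalized continuum hypothesis (GCH). The answer is the same for Dedekind and Krull domains. We prove it in ZFC when the total number of primes is at most $\aleph_1$ or at least $\beth_\omega$. We also show that ZFC alone cannot decide the problem. One explicit instance is equivalent to the continuum hypothesis (CH). Another is, relative to a large cardinal, independent of $\mathrm{ZFC}+2^{\aleph_0}=\aleph_2$.

## 1. Introduction

In a Krull domain every nonzero principal ideal is uniquely a $v$-product of height-one primes. Chang and Oh [CO] extended this factorization to general Krull rings by means of their $u$-operation. We ask which patterns of prime factorization actually occur.

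For a Krull domain, the pattern consists of the class group and the number of height-one primes in each class. These data determine the monoid of nonzero principal ideals [GH, Theorem 2.5.4].

A **distribution** is a map $P\to G$, $p\mapsto[p]$, from a set to an abelian group. Giving it amounts to giving the cardinalities $m_g$ of its fibres. A Krull domain $R$ **realizes** it if it is isomorphic to the map sending each height-one prime of $R$ to its class in $\operatorname{Cl}(R)$.

Call $E\subseteq P$ **essential** if the classes $[p]$, $p\in P\setminus E$, do not generate $G$ as a monoid. Call the distribution **$\kappa$-dense** if it has no essential set of cardinality less than $\kappa$.

Every realizable distribution is $\aleph_0$-dense, by the approximation theorem. If $P$ is finite, realizability just means $G=0$. From now on $\lambda=|P|$ is infinite, and $\mathfrak c=2^{\aleph_0}$.

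### Previous results

- Claborn proved that every abelian group is the class group of a Dedekind domain [C1]. Leedham-Green [L] gave another proof.
- For countable $P$, Claborn proved that $\aleph_0$-density suffices [C3].
- Claborn also found a cardinality obstruction. His generalized approximation theorem [C2] shows, for example, that a Dedekind domain with $|\operatorname{Max}R|^{\aleph_0}<|R|$ is principal.
- Work of Grams [Gr] and Michel–Steffan [MS] determines the possible sets $\{g:m_g\ne0\}$.
- Gilmer, Heinzer and Smith [GHS] treated countable class groups, with each $m_g$ prescribed as a finite number or as infinite.

The problem is solved for abstract Krull monoids [GH, Theorem 2.5.4]. For Dedekind domains it is recorded as open in [GH, §3.7], and again by Chang and Geroldinger [CG, Introduction].

### New results

Call a cardinal $\lambda$ **exceptional** if $\lambda<\beth_\omega$ and $\mu<\lambda\le\mu^{\aleph_0}$ for some cardinal $\mu$ of cofinality $\mathfrak c^+$. Since $(\mathfrak c^+)^{\aleph_0}=\mathfrak c^+$, such a $\mu$ is singular. So an exceptional cardinal lies strictly between $\aleph_{\mathfrak c^+}$ and $\beth_\omega$. There are none under the singular cardinal hypothesis [J, Theorem 5.22], and hence none under GCH.

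Theorems 1, 3 and 4 are theorems of ZFC.

**Theorem 1.** *In each case below, a distribution is realized by a Dedekind domain if and only if it is realized by a Krull domain, if and only if it satisfies the stated condition.*

| | Case | Condition |
|---|---|---|
| (a) | $\lambda\le\aleph_1$ | $\aleph_0$-dense |
| (b) | $\lambda\le\mathfrak c$ and $G$ countable | $\aleph_0$-dense |
| (c) | $\lambda>\mathfrak c$ and $\lambda$ not exceptional | $\lambda$-dense |

**Corollary 2.** *Assume GCH. A distribution is realized by a Dedekind domain, or equivalently by a Krull domain, if and only if either $\lambda\le\aleph_1$ and it is $\aleph_0$-dense, or $\lambda\ge\aleph_2$ and it is $\lambda$-dense.*

The necessity in (c) comes from the next theorem, which removes the exponent $\aleph_0$ from Claborn's obstruction.

**Theorem 3.** *Let $\lambda>\mathfrak c$ be non-exceptional, and let $R$ be a Krull domain with $|R|\ge\lambda$. Then every essential set of height-one primes of $R$ has cardinality at least $\lambda$. In particular, a non-factorial Krull domain of cardinality $\lambda$ has exactly $\lambda$ nonprincipal height-one primes.*

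For example, take $G=\mathbb Z$ with primes only in the classes $1$ and $-1$. The multiplicities $(\aleph_1,\aleph_0)$ occur. Under GCH the multiplicities $(\aleph_{\omega+1},\aleph_\omega)$ do not, although $\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$.

For infinite cardinals $\gamma\le\lambda$, define the distribution $T(\gamma,\lambda)$ as follows. The group is $(\mathbb Z/2)^{(\gamma)}$. Each standard basis vector contains $\aleph_0$ primes, the zero class contains $\lambda$ primes, and the other classes contain none. This distribution is $\aleph_0$-dense.

**Theorem 4.** *The distribution $T(\gamma,\lambda)$ is realized by a Dedekind domain, or equivalently by a Krull domain, if and only if there are $\lambda$ functions $\gamma\to\omega$ any two of which agree at only finitely many points.*

**Corollary 5.**

1. *$T(\aleph_2,\aleph_2)$ is not realizable. So the bound $\aleph_1$ in Theorem 1(a) is sharp.*
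2. *$T(\mathfrak c,\mathfrak c)$ is realizable if and only if CH holds.*
3. *$T(\aleph_0,\aleph_2)$ is realizable if and only if CH fails. So the conclusion of Corollary 2 implies CH.*
4. *If a supercompact cardinal is consistent, the realizability of $T(\aleph_1,\aleph_2)$ is independent of $\mathrm{ZFC}+\mathfrak c=\aleph_2$.*

Theorem 1 omits two ranges, both empty under GCH. The first is $\aleph_2\le\lambda\le\mathfrak c$ with $G$ uncountable, where Corollary 5(4) gives an undecidable instance. The second consists of the exceptional cardinals. There $\lambda$-density is still sufficient, but I do not know whether it is necessary.

The method of building Dedekind domains by extending valuations goes back to Claborn and Leedham-Green. The sufficiency in (c) is a direct use of it. The main new steps are the obstruction in §2, the extension lemma for countable fields in §3, and the simultaneous construction in §4.

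**Notation.** A *divisor* is an element $D\in\mathbb Z^{(P)}$. Its class is $[D]=\sum_pD(p)[p]$, and it is *effective* if $D\ge0$. Thus $E$ is inessential exactly when every class contains an effective divisor supported outside $E$.

## 2. The obstruction

In this section $R$ is a Krull domain with quotient field $K$ and set of height-one primes $P$. Each nonzero element lies in only finitely many primes of $P$, so $|P|\le|R|$. A *coset* means a set $t+p$ with $t\in R$ and $p\in P$.

We use the approximation theorem [F, §5]: given a finite $S\subseteq P$ and integers $n_p$ for $p\in S$, some $x\in K^\times$ has $v_p(x)=n_p$ on $S$ and $v_p(x)\ge0$ outside $S$. It implies that essential sets are infinite. Indeed, if $E$ is finite and $D$ is a divisor, prescribe $v_p(x)=-D(p)$ on $E\cup\operatorname{supp}D$. Then $D+\operatorname{div}x$ is effective and supported outside $E$.

**Lemma 2.1.** *If $E$ is essential, there are $t_p\in R$ such that $R=\bigcup_{p\in E}(t_p+p)$.*

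*Proof.* Choose a divisor $D$ such that every effective divisor of class $-[D]$ involves a prime of $E$. Applying approximation twice, choose $a,b\in K^\times$ with $\min(v_p(a),v_p(b))=D(p)$ for all $p$. Put
$$C_p=\{x\in R:v_p(a+xb)>D(p)\}.$$
For $x\in R$, either $a+xb=0$, or $\operatorname{div}(a+xb)-D$ is effective of class $-[D]$. In both cases $x\in C_p$ for some $p\in E$.

If $v_p(b)>D(p)$, then $v_p(a)=D(p)$ and $C_p$ is empty. If $v_p(b)=D(p)$, any two elements of $C_p$ are congruent modulo $p$. ∎

The next lemma is a form of Claborn's obstruction [C2].

**Lemma 2.2.** *If $\rho$ is infinite and $\rho^{\aleph_0}<|R|$, then $R$ is not a union of at most $\rho$ cosets.*

*Proof.* For each $p\in P$, the ring $R$ embeds in the completion of $R_p$, which has cardinality $|R/p|^{\aleph_0}$. Hence $|R/p|>\rho$.

Suppose $R=\bigcup_{j\in J}(t_j+p_j)$ with $|J|\le\rho$. Let $H$ be the additive group generated by the $t_j$. Then $|H|\le\rho$, so every $H+p$ has infinite index in $R$.

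By Neumann's lemma [N], a group is not a union of finitely many cosets of subgroups of infinite index. So for each finite $S\subseteq\{p_j:j\in J\}$ we can choose a set $Y_S$ of $|S|+1$ elements that are pairwise incongruent modulo every $H+p$ with $p\in S$. Put $Y=\bigcup_SY_S$, so that $|Y|\le\rho$.

For $x\in R$ let
$$J(x)=\{(j,y)\in J\times Y:x+y\in t_j+p_j\}.$$
The set $S$ of primes occurring in $J(x)$ is infinite. Otherwise some $y\in Y_S$ would satisfy $x+y\notin H+p$ for all $p\in S$, since each $p$ excludes at most one $y$. But $x+y$ lies in some $t_j+p_j$, and then $p_j\in S$, a contradiction.

Choose a countable subset of $J(x)$ involving infinitely many primes. It determines $x$, since a nonzero difference lies in only finitely many primes. Thus $|R|\le\rho^{\aleph_0}$, a contradiction. ∎

**Proposition 2.3.** *Let $\theta$ be an uncountable cardinal with $\rho^{\aleph_0}<|R|$ for all $\rho<\theta$, and let $E$ be essential. Then $|E|\ge\theta$. Moreover, a set of cardinality $|E|$ has subsets $A_x$, $x\in R$, each of cardinality $\theta$, with pairwise finite intersections.*

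*Proof.* Take $t_p$ as in Lemma 2.1. By Lemma 2.2, fewer than $\theta$ cosets cannot cover $R$. In particular $|E|\ge\theta$.

Fix $p_0\in P$, and choose $y_\alpha\in R$ for $\alpha<\theta$ recursively. Let $E_\alpha$ consist of $p_0$ and all primes containing a nonzero difference of two earlier terms. Choose $y_\alpha$ outside all cosets $y_\beta+p$ with $\beta<\alpha$ and $p\in E_\alpha$. There are fewer than $\theta$ of these.

The $y_\alpha$ are distinct modulo $p_0$, so $\Lambda=\{y_\alpha:\alpha<\theta\}$ has cardinality $\theta$. Also, *every coset contains at most two elements of $\Lambda$*: once two terms are congruent modulo $p$, the prime $p$ belongs to all later $E_\alpha$.

Define
$$A_x=\{(y,p)\in\Lambda\times E:x+y\in t_p+p\}.$$
Every $y\in\Lambda$ occurs in $A_x$, so $|A_x|\ge\theta$. If $x\ne x'$ and $(y,p)\in A_x\cap A_{x'}$, then $x-x'\in p$. This leaves finitely many $p$, each with at most two $y$. Finally, shrink each $A_x$ to cardinality $\theta$. ∎

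We need Shelah's revised GCH theorem, in the following ZFC form [S, §0, $(*)_6$].

> For every $\nu\ge\beth_\omega$ there are $n<\omega$ and a family $\mathcal B$ of $\nu$ subsets of $\nu$ such that every subset of $\nu$ of cardinality less than $\beth_\omega$ is a union of fewer than $\beth_n$ members of $\mathcal B$.

**Proof of Theorem 3.** Suppose $E$ is essential and $\nu=|E|<\lambda$. Lemmas 2.1 and 2.2 give $\lambda\le|R|\le\nu^{\aleph_0}$.

*Case $\lambda\ge\beth_\omega$.* Apply Proposition 2.3 with $\theta=\beth_\omega$. Then $\nu\ge\beth_\omega$, and we may regard the $A_x$ as subsets of $\nu$. Take $n$ and $\mathcal B$ from Shelah's theorem. A subset of $A_x$ of cardinality $\beth_{n+1}$ is a union of fewer than $\beth_n$ members of $\mathcal B$, so $A_x$ contains an infinite member $B_x$. The map $x\mapsto B_x$ is injective. Hence $|R|\le\nu$, a contradiction.

*Case $\lambda<\beth_\omega$.* Apply Proposition 2.3 with $\theta=\mathfrak c^+$. Let $\mu$ be the least cardinal having $\nu^+$ subsets of cardinality $\theta$ with pairwise finite intersections. Then $\theta\le\mu\le\nu$. Choosing a countably infinite subset of each of these sets shows that $\nu^+\le\mu^{\aleph_0}$. Therefore
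$$\mu<\lambda\le\nu^{\aleph_0}\le\mu^{\aleph_0}.$$

Suppose $\operatorname{cf}\mu\ne\theta$. As $\theta$ is regular, each of the sets has $\theta$ points in some proper initial segment of $\mu$. One initial segment serves for $\nu^+$ of the sets, contradicting the minimality of $\mu$. So $\operatorname{cf}\mu=\mathfrak c^+$, and $\lambda$ is exceptional, again a contradiction.

For the last assertion, the nonprincipal primes form an essential set whenever $\operatorname{Cl}(R)\ne0$. ∎

## 3. Adjoining one variable at a time

Fix an $\aleph_0$-dense distribution $P\to G$, and let $N$ be the group of divisors of class $0$. Then $\mathbb Z^{(P)}/N\cong G$.

A **model** is a field $K$ of characteristic zero with valuations $v_p:K^\times\to\mathbb Z$, $p\in P$, such that
$$\operatorname{div}x:=(v_p(x))_{p\in P}\in N\qquad\text{for all }x\in K^\times.$$
In particular $\operatorname{div}x$ must have finite support. The valuations may be non-surjective, or even trivial. The field $\mathbb Q$ with all valuations trivial is a model, and the union of a chain of models is a model.

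We consider **requirements** of two kinds. To each requirement $i$ we attach a *centre* $c_i:P\to\{0,1\}$ and a *weight* $w_i\in\mathbb Z^{(P)}$.

- **First kind**, one for each $D\in N$: some $x$ has $\operatorname{div}x=D$. Put $c_i=0$ and $w_i=D$.
- **Second kind**, one for each ordered pair $p\ne q$: some $x$ has $\operatorname{div}x\ge0$, $v_p(x)>0$ and $v_q(x-1)>0$. Let $c_i$ be the indicator function of $\{q\}$, and put $w_i=p+q$.

Let $I$ be the set of requirements, so $|I|=\lambda$. A requirement is determined by the pair $(c_i,w_i)$. Put $S_i=\operatorname{supp}w_i$, and note that $c_i$ vanishes outside $S_i$.

**Lemma 3.1.** *If a model $K$ meets all requirements, then $R=\{x\in K:v_p(x)\ge0\text{ for all }p\}$ is a Dedekind domain realizing the distribution.*

*Proof.* Let $O_p$ be the valuation ring of $v_p$, and put $\mathfrak m_p=\{x\in R:v_p(x)>0\}$.

By density and the requirements of the first kind, we can prescribe $v_p(x)$ on any finite set of primes while keeping $v_p(x)\ge0$ elsewhere. So $v_p$ is surjective and $\mathfrak m_p\ne0$. The poles of any $z\in O_p$ can be cleared by an element of $R\setminus\mathfrak m_p$. Thus $R_{\mathfrak m_p}=O_p$, and $K$ is the quotient field of $R$. By the requirements of the second kind, the $\mathfrak m_p$ are pairwise comaximal.

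Let $M$ be a maximal ideal, and take $0\ne x\in M$. If $M$ contained no $\mathfrak m_p$, we could choose $s_p\in\mathfrak m_p\setminus M$ and obtain $\prod_p s_p^{v_p(x)}\in xR\subseteq M$, which is impossible. So $M$ contains exactly one $\mathfrak m_p$.

The poles $q$ of any $z\in O_p$ can now be cleared by elements of $\mathfrak m_q\setminus M$. Hence $O_p\subseteq R_M\subseteq R_{\mathfrak m_p}=O_p$, and $M=\mathfrak m_p$.

It follows that the maximal ideals are exactly the $\mathfrak m_p$. The localizations at them are discrete valuation rings, and each nonzero element lies in finitely many of them. So $R$ is Dedekind. Its group of principal divisors is $N$. ∎

Let $u$ be a $\mathbb Z$-valued valuation of a field $L$, let $c\in L$, and let $w\in\mathbb Z$. The *Gauss extension* of $u$ to $L(X)$ with centre $c$ and weight $w$ is the valuation given by
$$\sum_k a_k(X-c)^k\longmapsto\min_k\,(u(a_k)+kw).$$

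**Lemma 3.2.** *Let $K$ be a model and $i$ a requirement. Suppose that $K$ is countable, or that the distribution is $|K|^+$-dense. Then the valuations extend to $K(X)$ so that $K(X)$ is a model in which $X$ meets $i$.*

*Proof.* Start with the Gauss extension of each $v_p$ with centre $c_i(p)$ and weight $w_i(p)$. Write $\operatorname{div}^0$ for the resulting divisor map. Each $\operatorname{div}^0f$ has finite support, and $X$ satisfies the conditions of $i$.

We shall change some extensions, at primes outside $S_i$, so that $\operatorname{div}f\in N$ for every monic irreducible $f\in K[X]$. This makes $K(X)$ a model. The change will add an effective divisor to $\operatorname{div}^0X$, and will add nothing if $\operatorname{div}^0X\in N$. So $X$ will still meet $i$.

*Suppose the distribution is $|K|^+$-dense.* Let $E$ consist of $S_i$ and the primes whose valuations are nontrivial on $K$. Then $|E|\le|K|$. Recursively choose, for each monic irreducible $f$, an effective divisor $D_f$ with $\operatorname{div}^0f+D_f\in N$. Take the supports pairwise disjoint and outside $E$, and take $D_f=0$ whenever possible.

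For $p\in\operatorname{supp}D_f$, the initial extension is trivial on $K(X)$. Replace it by $D_f(p)\operatorname{ord}_f$. Then $\operatorname{div}f=\operatorname{div}^0f+D_f$ for every $f$.

*Suppose $K$ is countable.* List the monic irreducibles as $f_0=X,f_1,f_2,\dots$. Before step $j$, only finitely many extensions have been changed, so the current divisor of $f_j$ has finite support. Choose an effective $D$ whose sum with this divisor lies in $N$, taking $D=0$ if possible. By $\aleph_0$-density, we may require $\operatorname{supp}D$ to avoid:

- $S_i$ and all primes at which a change has already been made;
- the zeros and poles of the nonzero coefficients of $f_0,\dots,f_j$;
- the zeros and poles of $\operatorname{disc}f_j$ and of the resultants $\operatorname{Res}(f_l,f_j)$ for $l<j$.

Let $p\in\operatorname{supp}D$. At present $v_p(f_l)=0$ for all $l\le j$. Let $\alpha$ be a root of $f_j$, and extend $v_p|_K$ to a valuation $u$ of $K(\alpha)$. The polynomial $f_j$ is monic with integral coefficients and unit discriminant. So $u$ is unramified (or trivial), and in particular is $\mathbb Z$-valued.

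The element $\alpha$ is $u$-integral. The elements $f_j'(\alpha)$ and $f_l(\alpha)$, $l<j$, are $u$-units. Replace $v_p$ by the restriction to $K(X)$ of the Gauss extension of $u$ with centre $\alpha$ and weight $D(p)$. Taylor expansion at $\alpha$ gives
$$v_p(f_j)=D(p),\qquad v_p(f_l)=0\quad(l<j).$$

Thus step $j$ puts $\operatorname{div}f_j$ in $N$ and leaves $\operatorname{div}f_l$ unchanged for $l<j$. Each valuation is changed at most once, so the final valuations are well defined and have the required properties. ∎

**Proposition 3.3.** *An $\aleph_0$-dense distribution is realized by a Dedekind domain if $\lambda\le\aleph_1$, or if it is $\lambda$-dense.*

*Proof.* Well-order $I$ in type $\lambda$. Start with $K_0=\mathbb Q$, meet one requirement at each successor step by Lemma 3.2, and take unions at limits. For $\alpha<\lambda$ we have $|K_\alpha|\le|\alpha|+\aleph_0$. This is countable if $\lambda\le\aleph_1$, and less than $\lambda$ if $\lambda$ is uncountable. So Lemma 3.2 applies at every step. Now apply Lemma 3.1 to $K_\lambda$. ∎

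## 4. Adjoining all variables at once

The preceding induction can get stuck at an uncountable field. To go further, we make a single prime correct the divisors of many polynomials at the same time.

**Proposition 4.1.** *Let $\lambda\le\mathfrak c$, and let $G=\bigoplus_{\xi\in\Gamma}G_\xi$ with each $G_\xi$ countable. Assume:*

1. *There are pairwise disjoint countable sets $Q_\xi\subseteq P$ such that the distribution restricts to an $\aleph_0$-dense distribution $Q_\xi\to G_\xi$ for each $\xi$.*
2. *There is an indexed family of $\lambda$ functions $\Gamma\to\omega$, any two of which agree at only finitely many points. (This is automatic if $\Gamma$ is finite.)*

*Then $P\to G$ is realized by a Dedekind domain.*

*Proof.* By (1) the distribution is $\aleph_0$-dense, so §3 applies. Index the functions in (2) as $(h_i)_{i\in I}$, and put $K=\mathbb Q(X_i:i\in I)$.

**Step 1: the valuations.** At each $p$, every variable $X_i$ will have a centre $a_i\in\mathbb C$ and a weight $b_i\in\mathbb Z$. They define a monomial valuation of $\mathbb C(X_i:i\in I)$. To evaluate it on a polynomial, expand in the monomials $\prod(X_i-a_i)^{k_i}$ and take the least value of $\sum k_ib_i$ that occurs. Let $v_p$ be its restriction to $K$. Initially the centre and weight of $X_i$ at $p$ are $c_i(p)$ and $w_i(p)$.

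Below, $f$ and $f'$ denote nonconstant irreducible elements of $\mathbb Z[X_i:i\in I]$. Let $S(f)$ be the union of the sets $S_i$ over the variables of $f$. Initially $v_p(f)=0$ for $p\notin S(f)$.

For each $\xi$ we run a separate construction. It starts from the initial data and changes them only at primes of $Q_\xi$. It proceeds in stages $n=1,2,\dots$. Each stage uses finitely many primes, and no prime is used twice.

Fix $\xi$, and let $[p]_\xi$ be the $\xi$-component of $[p]$. The current **defect** of $f$ is the finite sum
$$\delta(f)=\sum_p v_p(f)[p]_\xi\in G_\xi .$$

**Step 2: finite approximations.** Since $\lambda\le\mathfrak c$, we can label the primes by distinct infinite binary sequences. For each $i$, list $S_i\setminus Q_\xi$ as $p_{i,1},\dots,p_{i,k}$. The **type** of $i$ consists of:

- its kind and the number $h_i(\xi)$;
- the restrictions of $c_i$ and $w_i$ to $Q_\xi$;
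- the list of triples $\big(c_i(p_{i,l}),\,w_i(p_{i,l}),\,[p_{i,l}]_\xi\big)$ for $l=1,\dots,k$.

There are only countably many types. Enumerate them, and let $I_n$ be the set of requirements having one of the first $n$ types.

For $i,i'\in I_n$, write $i\sim_n i'$ if they have the same type and, for every $l$, the labels of $p_{i,l}$ and $p_{i',l}$ agree in their first $n$ digits. The set $\mathcal C_n$ of equivalence classes is finite. Introduce a variable $Y_C$ for each $C\in\mathcal C_n$.

Call $f$ **$n$-visible** if:

- its variables have indices in $I_n$, lying in distinct classes;
- distinct primes of $S(f)\setminus Q_\xi$ have labels that differ within the first $n$ digits;
- its degree and the absolute values of its coefficients are at most $n$.

The **shadow** of such an $f$ is obtained by replacing $X_i$ with $Y_C$ for $i\in C$. We consider shadows up to sign. For each $n$ there are finitely many shadows.

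Every $f$ is $n$-visible for all large $n$. Indeed, distinct requirements of the same type differ in some $p_{i,l}$.

**Step 3: stage $n$.** We check below that all $n$-visible polynomials with a given shadow $g$ have the same defect $\delta_g$ at the start of stage $n$.

For each shadow $g$, choose an effective divisor $D_g$ of class $-\delta_g$ supported on unused primes of $Q_\xi$. Take the supports pairwise disjoint, and take $D_g=0$ if $\delta_g=0$. This is possible by (1).

Choose a generic zero $z=(z_C)\in\mathbb C^{\mathcal C_n}$ of $g$. This means that the rational polynomials vanishing at $z$ are exactly the multiples of $g$. For every $p\in\operatorname{supp}D_g$, every $C\in\mathcal C_n$ and every $i\in C$ with $p\notin S_i$, give $X_i$ the centre $z_C$ and the weight $D_g(p)$ at $p$. Leave all other data unchanged.

*The defect $\delta_g$ is well defined.* Let $f$ and $f'$ be $n$-visible with the same shadow. Their variables correspond in pairs $i\sim_n i'$.

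At a prime $p\in Q_\xi$, corresponding variables have the same current centre and weight. Indeed, the initial data at $p$ are part of the type, and a change at a stage $m<n$ depended only on the type and the $\sim_m$-class. Hence $v_p(f)=v_p(f')$.

By the second visibility condition, $p_{i,l}\mapsto p_{i',l}$ is a well-defined bijection $S(f)\setminus Q_\xi\to S(f')\setminus Q_\xi$. It preserves $[\,\cdot\,]_\xi$ and the centres and weights of corresponding variables. The other primes outside $Q_\xi$ contribute nothing. So $\delta(f)=\delta(f')$.

**Step 4: the effect of a stage.** The basic computation is the following.

> $(*)$ Suppose no two variables of $f$ have indices in the same class of $\mathcal C_n$, and let $p\in\operatorname{supp}D_g\setminus S(f)$. After stage $n$, we have $v_p(f)=D_g(p)$ if the substitution $X_i\mapsto Y_C$ (for $i\in C\in\mathcal C_n$) turns $f$ into $\pm g$. Otherwise $v_p(f)=0$.

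At $p$, the variables of $f$ indexed in $I_n$ have centre $z_C$ and weight $D_g(p)>0$. Its other variables have weight $0$. So $v_p(f)\ge0$, with strict inequality exactly when substituting $z$ for the former variables gives the zero polynomial. By genericity, this says that $g$ divides the renamed $f$. By irreducibility, it says that the renamed $f$ is $\pm g$.

In that case, a nonzero partial derivative of $g$ is not divisible by $g$, and so does not vanish at $z$. Hence $v_p(f)=D_g(p)$. This proves $(*)$.

We draw three consequences.

**(A)** *For each $f$, only finitely many stages change $\operatorname{div}f$, and its final defect is zero.*

For all sufficiently large $n$, the polynomial $f$ is $n$-visible and the primes used at stage $n$ avoid the finite set $S(f)$. By $(*)$, such a stage adds exactly $D_g$ to $\operatorname{div}f$, where $g$ is the shadow of $f$. The first of these stages makes the defect zero. At every later stage the corresponding $D_g$ is therefore zero.

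**(B)** *Each $X_i$ continues to satisfy the conditions of requirement $i$.*

For the second kind, the weights of $X_i$ stay nonnegative and its data on $S_i$ never change. This suffices.

For the first kind, we show by induction on the stage that none of the divisors $\operatorname{div}X_i$ changes. Suppose this holds before stage $n$. Then all variables of the first kind have defect zero. So $D_g=0$ for any shadow $g=Y_C$ with $C$ of the first kind. By $(*)$, stage $n$ does not change $v_p(X_i)$ for $p\notin S_i$. For $p\in S_i$, the data of $X_i$ are not changed.

For the third consequence, call $f$ **quiet** for $\xi$ if:

- $S(f)\cap Q_\xi=\varnothing$;
- $[p]_\xi=0$ for all $p\in S(f)$;
- the numbers $h_i(\xi)$ are distinct for the variables $X_i$ of $f$.

Quietness depends only on the types of the variables of $f$.

**(C)** *If $f$ is quiet for $\xi$, then $v_p(f)=0$ for all $p\in Q_\xi$ at every stage.*

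This holds initially. Suppose it holds for all quiet polynomials before stage $n$. Then they all have defect zero.

The variables of a quiet $f$ have distinct types, so $(*)$ applies to $f$. If $v_p(f)$ became nonzero for some $p\in\operatorname{supp}D_g$, then $f$ would rename to $\pm g$. Now $g$ is the shadow of an $n$-visible $f'$, whose variables have the same types as those of $f$. So $f'$ is quiet. Hence $\delta_g=0$ and $D_g=0$, a contradiction.

**Step 5: combining the constructions.** For $p\in Q_\xi$, let $v_p$ be the final valuation from construction $\xi$. For all other $p$, keep the initial valuation.

By (2), each $f$ is quiet for all but finitely many $\xi$. So (A) and (C) show that $\operatorname{div}f$ has finite support.

Primes of $Q_\zeta$ with $\zeta\ne\xi$ have zero $\xi$-component. Hence the $\xi$-component of $[\operatorname{div}f]$ is the final defect of $f$ in construction $\xi$, which is zero by (A). Thus $\operatorname{div}f\in N$.

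The polynomials $f$, together with $\mathbb Q^\times$, generate $K^\times$. So $K$ is a model. By (B) and its proof, $K$ meets every requirement. Lemma 3.1 completes the proof. ∎

## 5. Proofs of the remaining results

**Proof of Theorem 1.** The stated conditions are necessary for realization by a Krull domain. In (a) and (b) this follows from the approximation theorem. In (c) it follows from Theorem 3, since $|R|\ge\lambda$.

They are sufficient for realization by a Dedekind domain. In (a) and (c) this is Proposition 3.3.

In (b), choose for each $g\in G$ an infinite sequence of effective divisors of class $g$ with pairwise disjoint supports. The union $Q$ of all these supports is countable, and $Q\to G$ is $\aleph_0$-dense. Apply Proposition 4.1 with $\Gamma$ a single point. ∎

Corollary 2 follows from (a) and (c).

**Proof of Theorem 4.** Let $Q_\xi=\{p_{\xi,n}:n<\omega\}$ be the set of primes in the $\xi$-th basis class. Each $Q_\xi$ is essential.

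Suppose a Krull domain $R$ realizes $T(\gamma,\lambda)$. By Lemma 2.1, for each $\xi$ we can write $R=\bigcup_n(t_{\xi,n}+p_{\xi,n})$. For $x\in R$, let $h_x(\xi)$ be the least $n$ with $x\in t_{\xi,n}+p_{\xi,n}$.

If $h_x(\xi)=h_y(\xi)=n$, then $x-y\in p_{\xi,n}$. For $x\ne y$, this happens for only finitely many $\xi$. Since $|R|\ge\lambda$, we have the required functions.

Conversely, suppose such functions exist. Their restrictions to $\omega$ are distinct, so $\lambda\le\mathfrak c$. Proposition 4.1 gives a Dedekind domain. ∎

**Proof of Corollary 5.**

(1) Let $\gamma\ge\aleph_2$, and suppose we have $\aleph_1$ functions $\gamma\to\omega$ with pairwise finite agreement. There are at most $\aleph_1$ points at which some two of them agree. Evaluation at any other point injects $\omega_1$ into $\omega$, which is impossible. So no $T(\gamma,\lambda)$ with $\gamma\ge\aleph_2$ is realizable.

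(2) If CH holds, use Theorem 1(a). If it fails, use the proof of (1).

(3) If CH fails, use Theorem 1(b). If it holds, use Theorem 1(c), noting that $\aleph_2$ is not exceptional and that $Q_0$ is a countable essential set.

(4) Zapletal [Z] proved it consistent that there are $\aleph_2$ functions $\omega_1\to\omega$ with pairwise finite agreement; see also [Mi]. In such a model $\mathfrak c\ge\aleph_2$. If necessary, collapse $\mathfrak c$ to $\aleph_2$ by forcing with conditions of size at most $\aleph_1$. This preserves $\aleph_1$, $\aleph_2$ and the reals. By Theorem 4, $T(\aleph_1,\aleph_2)$ is realizable in the resulting model, where $\mathfrak c=\aleph_2$.

In the other direction, Martin's Maximum is consistent relative to a supercompact cardinal [FMS]. It is well known to imply both $\mathfrak c=\aleph_2$ and Chang's conjecture. The latter says that every structure $(\omega_2;\omega_1,\dots)$ in a countable language has an elementary substructure $M$ of size $\aleph_1$ with $M\cap\omega_1$ countable.

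Assume Chang's conjecture, and suppose $h_\alpha:\omega_1\to\omega$, $\alpha<\omega_2$, have pairwise finite agreement. Choose $F:\omega_2\times\omega_2\to\omega_1$ so that, for $\alpha\ne\beta$, the ordinal $F(\alpha,\beta)$ bounds the points where $h_\alpha$ and $h_\beta$ agree. Take $M$ as above for $(\omega_2;\omega_1,F)$, and a countable ordinal $\xi>\sup(M\cap\omega_1)$. Then the $\aleph_1$ natural numbers $h_\alpha(\xi)$, $\alpha\in M$, are distinct, which is impossible. So $T(\aleph_1,\aleph_2)$ is not realizable under Martin's Maximum. ∎

We finish with a consequence for the rings of Chang and Oh. A *general Krull ring* is a finite product of Krull domains and special primary rings. A *general ZPI-ring* is a ring in which every ideal is an ordinary product of prime ideals. Equivalently, it is a finite product of Dedekind domains and special primary rings.

**Corollary 6.** *Assume GCH. For every general Krull ring $R$ there are a general ZPI-ring $R'$ and an isomorphism from the monoid of integral $u$-ideals of $R$ onto the monoid of all ideals of $R'$, under which the principal ideals correspond. GCH is not needed if $R$ has at most $\aleph_1$ height-one primes.*

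*Proof.* By [CO, §4], the $u$-operation is computed factor by factor. The $u$-ideals of a Krull domain are zero and the divisorial ideals. Every ideal of a special primary ring is a $u$-ideal.

A Krull factor with finitely many height-one primes is already a principal ideal domain. By Theorem 1, every other Krull factor can be replaced by a Dedekind domain with the same distribution. Let $R'$ be the resulting product. The bijections between the sets of primes induce the required isomorphism. ∎
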